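\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Sfree}{S_{\mathrm{free}}}
\newcommand{\Sreg}{S_{\mathrm{reg}}}

\begin{document}

\title[Minimal generating sets and adaptable graphs]{Minimal generating sets
of refinement monoids and adaptable separated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara, Bosa and Pardo proved that the monoid of an adaptable separated graph is
a primely generated conical refinement monoid, and that all finitely generated
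conical refinement monoids arise in this way. We give a short, self-contained
proof of their theorem which uses no structure theory. The key point is that,
on a minimal generating set, a conical refinement monoid is presented by
relations of the form $x=x+\omega$. The representing graph is read off from
this presentation in one step.
\end{abstract}

\maketitle

\section*{Introduction.}

Conical refinement monoids occur as monoids of projective modules over von
Neumann regular rings and as type semigroups of ample groupoids. To realize a
given monoid in either of these ways, it helps to have a combinatorial
presentation of it. The separated graphs $(E,C)$ of Ara and Goodearl
\cite{AG12} supply such presentations: the monoid $M(E,C)$ has one generator
for each vertex, and one relation for each colour of edges leaving a vertex.

Ara, Bosa and Pardo isolated the class of \emph{adaptable} separated graphs
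(Definition \ref{def:adaptable} below) and established the following result
\cite[Theorem 2.1]{ABP}.

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item The monoid $M(E,C)$ of any adaptable separated graph $(E,C)$ is a
primely generated conical refinement monoid.
\item Every finitely generated conical refinement monoid is isomorphic to
$M(E,C)$ for some adaptable separated graph $(E,C)$.
\end{enumerate}
\end{theorem*}

This theorem is the starting point for the realization of all finitely
generated conical refinement monoids by groupoids \cite{ABPS} and by regular
rings \cite{ABPreal}.

The difficulty lies in (2). Its proof in \cite{ABP} begins with Brookfield's
theorems that a finitely generated refinement monoid is primely generated and
separative \cite{Brook}. It then invokes the classification of primely
generated conical refinement monoids by $I$-systems \cite{AP16}, computes the
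$I$-system of an adaptable graph, and builds the graph by induction over the
poset of primes, referring to \cite[Proposition 5.13]{AP17} for the regular
primes. The recent memoir \cite{ABCPV} represents a larger class of monoids by
a different construction, which also passes through $I$-systems.

The proof given here needs none of these results, and it does not use prime
elements in (2) at all. Refinement reduces every relation among the generators
of a monoid to relations with a single generator $x$ on the left. If the
generating set is minimal, then $x$ must occur on the right as well, so the
relation reads $x=x+\omega$ (Lemma \ref{lem:presentation}). When $2x\not\le x$,
such relations already have the shape that adaptability prescribes. When
$2x\le x$, adaptability allows just one relation per vertex, so we distribute
the relations among countably many copies of $x$. The only outside result we
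use is Dickson's lemma.

Several ingredients have precedents. Relations $x=x+y$ between generators
present Pierce's primitive monoids \cite{Pierce}, and relations $x=x+\omega$
are the ones attached to free primes in \cite{ABP}. Breaking up a relation with
a refinement matrix is a standard device; compare \cite[Chapter 2]{Weh}.
Infinite strongly connected graphs are used to prescribe relations in
\cite{Szy}, \cite{AP17} and \cite{ABCPV}. What we add is the use of a minimal
generating set in place of the structure theory, and the resulting direct
construction of the graph. For (1) we follow the confluence method of
\cite[Section 4]{AMP}, \cite[Section 5]{AG12} and \cite[Section 2.1]{ABP},
shortened by the classical diamond argument of rewriting theory \cite{Newman}.

Section \ref{sec:prelim} fixes the terminology on monoids and separated graphs.
Section \ref{sec:main} contains the proof, with one subsection for each part of
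the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics on commutative monoids.}

Monoids are commutative and written additively. For $a,b$ in a monoid $M$, the
notation $a\le b$ means that $a+c=b$ for some $c\in M$. The monoid is
\emph{conical} if $a+b=0$ forces $a=b=0$. It is a \emph{refinement monoid} if,
whenever $\sum_{i=1}^m a_i=\sum_{j=1}^n b_j$ with $m,n\ge1$, there are
$c_{ij}\in M$ with
\[
a_i=\sum_j c_{ij}\quad\text{and}\quad b_j=\sum_i c_{ij}
\qquad\text{for all }i,j.
\]
(The usual definition asks for $m=n=2$; the general case follows by splitting
off one summand at a time.) A non-invertible element $p$ is \emph{prime} if
$p\le a+b$ implies $p\le a$ or $p\le b$, and $M$ is \emph{primely generated} if
each non-invertible element is a sum of primes.

We say that $a$ \emph{absorbs} $c$ if $a+c=a$. Two immediate facts will be used
repeatedly.
\begin{enumerate}
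\item[(A1)] If $a$ absorbs $c$ and $a\le b$, then $b$ absorbs $c$.
\item[(A2)] If $a$ absorbs $c$, then $a$ absorbs $c+d$ if and only if it
absorbs $d$.
\end{enumerate}

The free commutative monoid on a set $S$ is denoted by $F(S)$, and its elements
are called \emph{words}. It is a conical refinement monoid. \emph{Dickson's
lemma} \cite{Dickson} states that, for finite $S$, every subset of $F(S)$ has
only finitely many minimal elements with respect to $\le$.

\subsection{Separated graphs.}

Let $E=(E^0,E^1,r,s)$ be a directed graph. The \emph{component} $[v]$ of a
vertex $v$ is the set of vertices $w$ for which there are paths, possibly of
length zero, from $v$ to $w$ and from $w$ to $v$. A \emph{loop} is an edge $e$
with $s(e)=r(e)$.

\begin{definition}[\cite{AG12}]
A \emph{finitely separated graph} $(E,C)$ consists of a directed graph $E$ and
a family $C=\bigsqcup_{v\in E^0}C_v$, where $C_v$ partitions $s^{-1}(v)$ into
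nonempty finite sets. For $X\in C$ put
$\rr(X)=\sum_{e\in X}r(e)\in F(E^0)$. The monoid $M(E,C)$ is the quotient of
$F(E^0)$ by the relations
\[
v=\rr(X)\qquad(v\in E^0,\ X\in C_v).
\]
The image in $M(E,C)$ of a word $\alpha$ is denoted by $\ol\alpha$.
\end{definition}

The relations give $\ol{r(e)}\le\ol{s(e)}$ for each edge $e$, and therefore
\begin{equation}\label{eq:component}
\ol v\le\ol w\quad\text{whenever }[v]=[w].
\end{equation}

\begin{definition}[{\cite[Definition 1.4]{ABP}}]\label{def:adaptable}
A finitely separated graph $(E,C)$ is \emph{adaptable} if it has finitely many
components and each component $p$ is of one of the following types.
\begin{enumerate}
\item[(R)] Every $v\in p$ satisfies $|C_v|=1$ and emits at least two edges with
range in $p$.
\item[(F)] $p=\{v\}$, the set $C_v$ is finite (possibly empty), and every
$X\in C_v$ consists of exactly one loop and at least one other edge.
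\end{enumerate}
\end{definition}

In the notation of \cite{ABP}, the components form the poset $I$, the two types
give the partition $I=I_{\mathrm{reg}}\sqcup I_{\mathrm{free}}$, and $E_p$ is
the restriction of $E$ to $p$. The other clauses listed there hold
automatically: $E_p$ is transitive and row-finite, an edge leaving a component
ends in a strictly lower one, and a component of type (F) is minimal exactly
when its vertex is a sink. Components of type (R) may be infinite. The empty
graph represents the zero monoid.

\section{Adaptable separated graphs and finitely generated monoids.}
\label{sec:main}

We now prove the theorem of the Introduction. Part (1) is Proposition
\ref{prop:one}, and part (2) is Theorem \ref{thm:two}. The two proofs are
independent of each other.

\subsection{From graphs to monoids.}

Fix an adaptable separated graph $(E,C)$. We need just two of its properties,
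both clear from Definition \ref{def:adaptable}.
\begin{enumerate}
\item[(P1)] Each $X\in C_v$ contains an edge with range in $[v]$.
\item[(P2)] If $|C_v|\ge2$, then each $X\in C_v$ contains a loop.
\end{enumerate}

For $X\in C_v$, the \emph{$X$-move} applies to any word $v+\delta\in F(E^0)$
and turns it into $\rr(X)+\delta$. Write $\alpha\to\gamma$ if $\gamma$ is
obtained from $\alpha$ by finitely many moves, possibly none. This relation is
compatible with addition and implies $\ol\alpha=\ol\gamma$. Since a move acts
on a single letter, induction on the number of moves gives the following, where
(M2) uses (P1).
\begin{enumerate}
\item[(M1)] If $\alpha_1+\alpha_2\to\gamma$, then $\gamma=\gamma_1+\gamma_2$
with $\alpha_1\to\gamma_1$ and $\alpha_2\to\gamma_2$.
\item[(M2)] If $\alpha\to\gamma$ and $v$ occurs in $\alpha$, then some vertex
of $[v]$ occurs in $\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:confluence}
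If $\ol\alpha=\ol\beta$, then $\alpha\to\gamma$ and $\beta\to\gamma$ for some
word $\gamma$.
\end{lemma}

\begin{proof}
Let $X\in C_v$ and $Y\in C_w$ be distinct, and suppose that both moves apply to
a word $\lambda$. After the $X$-move, $w$ still occurs: this is obvious if
$w\ne v$, and follows from (P2) if $w=v$. Likewise $v$ still occurs after the
$Y$-move. So the two moves can be made in either order, and both orders give
$\lambda+\rr(X)+\rr(Y)-v-w$.

Hence any two steps out of the same word, each consisting of at most one move,
can be completed to a square of such steps. Filling a rectangle with these
squares, we see that if $\lambda\to\mu$ and $\lambda\to\mu'$, then $\mu\to\nu$
and $\mu'\to\nu$ for some $\nu$. Consequently the relation ``$\alpha\to\gamma$
and $\beta\to\gamma$ for some $\gamma$'' is transitive. It is also reflexive,
symmetric and compatible with addition, so it is a congruence. As it contains
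every pair $(v,\rr(X))$ with $X\in C_v$, it contains the congruence defining
$M(E,C)$.
\end{proof}

\begin{proposition}\label{prop:one}
If $(E,C)$ is adaptable, then $M(E,C)$ is a conical refinement monoid in which
every generator $\ol v$ is prime. In particular, it is primely generated.
\end{proposition}

\begin{proof}
No move applies to the word $0$. So if $\ol\alpha=0$, Lemma
\ref{lem:confluence} gives $\alpha\to0$, and then $\alpha=0$ by (M2). Thus
$M(E,C)$ is conical and no $\ol v$ is invertible.

Suppose that $\ol{\alpha_1}+\ol{\alpha_2}=\ol{\beta_1}+\ol{\beta_2}$. By Lemma
\ref{lem:confluence} and (M1), there are words with $\alpha_i\to\alpha_i'$,
$\beta_j\to\beta_j'$ and
\[
\alpha_1'+\alpha_2'=\beta_1'+\beta_2'\quad\text{in }F(E^0).
\]
A refinement of this equation in $F(E^0)$ maps to a refinement of the given
one.

If moreover $\beta_1=v$, then by (M2) some $w\in[v]$ occurs in $\beta_1'$, and
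hence in $\alpha_i'$ for some $i$. By \eqref{eq:component},
$\ol v\le\ol w\le\ol{\alpha_i'}=\ol{\alpha_i}$. Therefore $\ol v$ is prime.
\end{proof}

\subsection{From monoids to graphs.}

Let $M$ be a finitely generated conical refinement monoid. Choose a finite
generating set $S$ which is \emph{minimal}, in the sense that no proper subset
of $S$ generates $M$. In particular $0\notin S$. We treat the members of $S$ as
letters, and let $\pi\colon F(S)\to M$ be the evaluation map. For $x\in S$, put
\[
A_x=\{\omega\in F(S):\pi(x+\omega)=\pi(x)\}.
\]

\begin{lemma}\label{lem:presentation}
The monoid $M$ is presented by the generators $S$ and the relations
\begin{equation}\label{eq:absorption}
x=x+\omega\qquad(x\in S,\ \omega\in A_x).
\end{equation}
Moreover, each $A_x$ is generated as a monoid by a finite set $B_x$ of nonzero
words.
\end{lemma}

\begin{proof}
Let $\approx$ be the congruence on $F(S)$ generated by \eqref{eq:absorption}.
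These relations hold in $M$, so we must show that words with the same value
under $\pi$ are congruent.

Suppose first that $\pi(x)=\pi(\alpha)$ with $x\in S$. Then $x$ occurs in
$\alpha$, for otherwise $S\setminus\{x\}$ would generate $M$. So
$\alpha=x+\omega$ with $\omega\in A_x$, and $x\approx\alpha$.

Now let $\pi(y_1+\dots+y_m)=\pi(z_1+\dots+z_n)$ with $y_i,z_j\in S$. Since $M$
is conical and $0\notin S$, either both words are $0$ or $m,n\ge1$. In the
latter case, refinement and the surjectivity of $\pi$ provide words
$\gamma_{ij}$ with $\pi(y_i)=\pi(\sum_j\gamma_{ij})$ and
$\pi(z_j)=\pi(\sum_i\gamma_{ij})$. By the previous paragraph,
\[
\sum_i y_i\approx\sum_{i,j}\gamma_{ij}\approx\sum_j z_j.
\]

Finally, let $B_x$ be the set of minimal elements of $A_x\setminus\{0\}$, which
is finite by Dickson's lemma. By (A2), $A_x$ is a submonoid of $F(S)$. Any
nonzero $\omega\in A_x$ has the form $\beta+\omega'$ with $\beta\in B_x$, and
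$\omega'\in A_x$ by (A2) again. Induction on the length of $\omega$ shows that
$B_x$ generates $A_x$.
\end{proof}

\begin{theorem}\label{thm:two}
For every finitely generated conical refinement monoid $M$ there is an
adaptable separated graph $(E,C)$ with $M(E,C)\cong M$.
\end{theorem}

\begin{proof}
Keep the notation above, and set
\[
\Sreg=\{x\in S:2\pi(x)\le\pi(x)\},\qquad \Sfree=S\setminus\Sreg.
\]

\smallskip\noindent\emph{The graph.}
Form $E^0$ by adding to $S$ new vertices $x_1,x_2,\dots$ for each $x\in\Sreg$,
and write $x_0=x$. Extend $\pi$ to $F(E^0)$ by $\pi(x_n)=\pi(x)$.

Let $x\in\Sreg$. Choose $\tau\in F(S)$ with $\pi(2x+\tau)=\pi(x)$, and consider
the countable monoid
\[
W_x=\{\omega\in F(E^0):\pi(x+\omega)=\pi(x)\}.
\]
It contains $A_x$ and all the words $x_n+\tau$. List its elements as
$\sigma_0=0,\sigma_1,\sigma_2,\dots$, and define words $\omega_n\in W_x$ by
\[
\omega_{2k}=x_0+x_{2k+1}+x_{2k+2}+3\tau,\qquad
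\omega_{2k+1}=x_0+\tau+\sigma_k\qquad(k\ge0).
\]
(The words $\tau,\sigma_k,\omega_n$ depend on $x$. The even-indexed $\omega_n$
will connect the copies of $x$, and the odd-indexed ones will impose the
relations.)

Let $(E,C)$ be the finitely separated graph whose defining relations are
\begin{align}
x&=x+\beta &&(x\in\Sfree,\ \beta\in B_x),\label{eq:free}\\
x_n&=x_n+\omega_n &&(x\in\Sreg,\ n\ge0).\label{eq:reg}
\end{align}
That is, each relation $v=\alpha$ in this list contributes one member of $C_v$,
which has an edge from $v$ to $w$ for each occurrence of $w$ in $\alpha$. The
map $\pi$ respects these relations, so it induces a homomorphism
$\ol\pi\colon M(E,C)\to M$.

\smallskip\noindent\emph{The graph is adaptable.}
Let $x\in\Sreg$. There are edges from $x_{2k}$ to $x_{2k+1}$ and $x_{2k+2}$,
and from every $x_n$ to $x_0$. So all the $x_n$ lie in one component, and $E$
has at most $|S|$ components. Also $|C_{x_n}|=1$, and $x_n$ emits two edges
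into its own component, namely a loop and a further edge to $x_0$.

Let $x\in\Sfree$ and $\beta\in B_x$. If a vertex $w\in[x]$ occurred in $\beta$,
then \eqref{eq:component} would give $\pi(x)\le\pi(w)\le\pi(\beta)$, whence
$2\pi(x)\le\pi(x+\beta)=\pi(x)$, a contradiction. As $\beta\ne0$, each member
of the finite set $C_x$ therefore consists of one loop and one or more edges
leaving $[x]$. It follows that $[x]=\{x\}$ and that this component has type
(F). The remaining components contain only vertices $x_n$ with $x\in\Sreg$, so
they have type (R) by the previous paragraph.

\smallskip\noindent\emph{The map $\ol\pi$ is an isomorphism.}
Let $x\in\Sreg$. By \eqref{eq:reg}, \eqref{eq:component} and (A1), every
$\ol{x_n}$ absorbs every $\ol{\omega_m}$. Since
$\omega_{2k+1}=\omega_1+\sigma_k$, (A2) shows that $\ol{x_n}$ absorbs every
$\ol{\sigma_k}$, that is, the image of every word in $W_x$. In particular,
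\[
\ol{x_n}=\ol{x_n}+\ol{x_0+\tau}=\ol{x_0}+\ol{x_n+\tau}=\ol{x_0}.
\]
Thus the elements $\ol x$, for $x\in S$, generate $M(E,C)$. They satisfy all
the relations \eqref{eq:absorption}: for $x\in\Sreg$ because
$A_x\subseteq W_x$, and for $x\in\Sfree$ by \eqref{eq:free}, because $B_x$
generates $A_x$. Lemma \ref{lem:presentation} now yields a surjective
homomorphism $\psi\colon M\to M(E,C)$ with $\psi(\pi(x))=\ol x$ for $x\in S$.
The composite $\ol\pi\circ\psi$ fixes the generators of $M$, so $\psi$ is also
injective, and $\ol\pi$ is its inverse.
\end{proof}

\begin{remark}
The same arguments show that a monoid is a finitely generated conical
refinement monoid if and only if it has a finite presentation in which every
relation has the form $x=x+\omega$, with $x$ a generator. Necessity is Lemma
\ref{lem:presentation}. Conversely, such a presentation defines a finite
separated graph in which every $X\in C$ contains a loop. Then (P1) and (P2)
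hold, and the proof of Proposition \ref{prop:one} applies unchanged. That proof
also shows that the generators are prime, so we recover the conical case of
Brookfield's theorem on prime generation \cite[Corollary 6.8]{Brook}.
\end{remark}

\end{document}
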